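\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\G}{\Gamma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1.}}
\newcommand{\pclaim}[1]{\smallskip\noindent{\bf Proof of Claim #1.}}

\title{Geometric distance-regular graphs with classical parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\G$ be a distance-regular graph with classical parameters $(D,b,\alpha,\beta)$, where $b\geq2$ and $D\geq3$, and put $r=1+b+\cdots+b^{D-1}$. Earlier characterizations of the Grassmann and bilinear forms graphs within this class require $\beta$ to be large, even when $\G$ is assumed to be geometric.

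We show that if $\G$ is geometric and $\beta\geq\alpha r$, then $\G$ is bipartite, a dual polar graph, a bilinear forms graph or a Grassmann graph. All of these graphs satisfy the inequality. We also settle the remaining cases of the Grassmann graphs $J_q(n,D)$ with $n\geq 2D+2$: for every $q$ and every $D\geq3$ they are determined by their intersection arrays.
\end{abstract}

\section{Introduction}

Our references for distance-regular graphs are \cite{bcn,dkt}; the notions we need are recalled in Section~\ref{sec:pre}. A central problem in the area is to classify the distance-regular graphs with classical parameters $(D,b,\alpha,\beta)$ and $D\geq3$. Terwilliger solved it for $b=1$ \cite[Theorem 6.1.1]{bcn}, and Weng \cite{weng} solved much of it for $b\leq-2$. Here we take $b\geq2$, and we write $r=1+b+\cdots+b^{D-1}$.

Metsch \cite{metsch99} proved that the graph is a Grassmann graph or a bilinear forms graph once $\beta$ exceeds a multiple of $r^2$. Lv and Koolen \cite{LK24} lowered the bound to a multiple of $r$, with a factor of order at least $b^3$. Their proof has two halves: the graph is shown to be geometric, and then the geometry is identified. Both halves use that $\beta$ is large. They returned to the second half in \cite{LK26}. For a geometric graph with classical parameters and $1\leq\alpha<b$, their result says nothing further when $\beta\leq\alpha b(r-b)+\alpha$. Above this value it determines $\alpha$ and the local graphs.

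Our main result identifies the geometry down to the smallest value of $\beta$ at which the known examples occur.

\begin{theorem}\label{main}
Let $\G$ be a geometric distance-regular graph with classical parameters $(D,b,\alpha,\beta)$, where $b\geq2$ and $D\geq3$. If $\beta\geq\alpha r$, then one of the following holds:
\begin{enumerate}
\item $\alpha=0$, and $\G$ is bipartite or a dual polar graph;
\item $\alpha=b-1$, and $\G$ is a bilinear forms graph;
\item $\alpha=b$, and $\G$ is a Grassmann graph.
\end{enumerate}
\end{theorem}

Our second result concerns the first half. Metsch \cite{metsch95} showed that $J_q(n,D)$, $D\geq3$, is determined by its intersection array when $n\geq2D+2$, with the possible exceptions $n=2D+2$, $q\in\{2,3\}$ and $n=2D+3$, $q=2$. The last of these was removed by Koolen, Lv and Gavrilyuk \cite{KLG}. We remove the other two.

\begin{theorem}\label{grass}
Let $q$ be a prime power, $D\geq3$ and $n\geq2D+2$. Every distance-regular graph with the intersection array of $J_q(n,D)$ is isomorphic to $J_q(n,D)$.
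\end{theorem}

\begin{remark}
\begin{enumerate}
\item Every graph listed in Theorem~\ref{main} has $\beta\geq\alpha r$. Equality holds for $J_q(2D,D)$ and for the graph of $D\times D$ bilinear forms.
\item The twisted Grassmann graphs \cite{vDK} have the array of $J_q(2D+1,D)$. So the word ``geometric'' cannot be deleted from Theorem~\ref{main}, and the bound on $n$ in Theorem~\ref{grass} is best possible.
\item Every bipartite distance-regular graph is geometric. Thus Item (1) of Theorem~\ref{main} includes the Hemmeter graphs and the new bipartite family of \cite{QXGK}.
\item The cases $\alpha=0$ and $\alpha=b$ of Theorem~\ref{main} are known (Theorem~\ref{known}). What is new is the range $1\leq\alpha<b$. We do not decide whether a geometric graph with $1\leq\alpha<b$ and $\beta<\alpha r$ exists, and we know of none. See \cite{GV} for that region of the parameters when $b=2$.
\end{enumerate}
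\end{remark}

As in \cite{metsch99,LK24}, the proof of Theorem~\ref{main} passes through the equal line set (ELS) property. There it is obtained from estimates that need large $\beta$. We obtain it from an exact count: Terwilliger's balanced set condition forces a sum of non-negative integers to vanish (Proposition~\ref{els}). The use of the Terwilliger polynomial to find local graphs follows Gavrilyuk and Koolen \cite{GK15,GK19,GK25}. The divisibility argument in Proposition~\ref{alpha} starts as in Doyen and Hubaut \cite{DH}. Section~\ref{sec:bil} is a direct version of the recognition of attenuated spaces due to Sprague \cite{sprague}, which was used for the same purpose in \cite{huang,cuypers}. Proposition~\ref{rank} sharpens a rank argument from \cite{LTK,LK24}.

The paper is arranged as follows. Section~\ref{sec:pre} contains preliminaries. In Section~\ref{sec:local} we determine the local graphs, and in Section~\ref{sec:els} we prove the ELS property. In Section~\ref{sec:flats} we construct geodetically closed subgraphs and use them to determine $\alpha$. Section~\ref{sec:bil} identifies the bilinear forms graphs. The two theorems are proved in Sections~\ref{sec:p1} and~\ref{sec:p2}.

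\section{Definitions and preliminaries}\label{sec:pre}

Graphs are finite and simple. We write $d$ for the distance, $\G_i(x)$ for the set of vertices at distance $i$ from $x$, and $\G(x)=\G_1(x)$. The \emph{local graph} $\Delta_x$ is the graph induced on $\G(x)$, and $M_x$ denotes its adjacency matrix plus the identity. For $d(x,w)=j$ put
\[
C(x,w)=\G(x)\cap\G_{j-1}(w),\qquad B(x,w)=\G(x)\cap\G_{j+1}(w).
\]
In a distance-regular graph these sets have sizes $c_j$ and $b_j$. The symbols $k$, $a_j$ and $p^h_{ij}$ have their usual meaning. The \emph{rank} of a projective space is its dimension plus one, and $\langle\cdot\rangle$ denotes the span.

\subsection{Distance-regular graphs with classical parameters}

Put $[j]=1+b+\cdots+b^{j-1}$ and $r=[D]$. A distance-regular graph of diameter $D$ has \emph{classical parameters} $(D,b,\alpha,\beta)$ if
\[
b_j=(r-[j])(\beta-\alpha[j]),\qquad c_j=[j](1+\alpha[j-1]).
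\]
In the rest of this section $\G$ is such a graph, with $D\geq3$ and $b\geq2$. Then $b$ is an integer, $\alpha\geq0$, and the smallest eigenvalue is $-r$ (see \cite[Section 2]{LK24}). We abbreviate
\[
X=\alpha(r-1),\qquad Y=\beta-\alpha,\qquad a=a_1+1=X+Y+\alpha .
\]
By \cite[Theorem 8.4.3]{bcn}, the second largest eigenvalue has multiplicity
\begin{equation}\label{mult}
m_1=\frac{b\,r\beta\,(1+\alpha[D-2]+b^{D-2}\beta)}{(\beta-\alpha+b)(1+\alpha[D-1])}.
\end{equation}

The graph $\G$ is $Q$-polynomial, and its $i$th dual eigenvalue is an affine function of $b^{-i}$ \cite[Corollary 8.4.2]{bcn}. We use three known consequences. The first is given by the Terwilliger polynomial.

\begin{lemma}[{\cite[Theorem 4.2, Proposition 4.3]{GK15}}]\label{gap}
Let $\eta$ be an eigenvalue of $M_x$ with an eigenvector orthogonal to the all-ones vector. Then $\eta(\eta+b)(\eta-X)(\eta-Y)\leq0$. In particular, if $\alpha>0$ and $\beta\geq\alpha r$, then $\eta\in[-b,0]\cup[X,Y]$.
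\end{lemma}

The second concerns triple intersection numbers and is needed only in Section~\ref{sec:p2}. For a triangle $xyz$ put $\nu(x,y,z)=a_1-1-|\G(x)\cap\G(y)\cap\G(z)|$.

\begin{lemma}[{\cite{kite}, \cite[Section 3]{GK15}, \cite[Section 3.1]{GK25}}]\label{triple}
Let $y,z\in\G(x)$ be distinct and let $1\leq i\leq D-1$. Then
\[
|\G_i(x)\cap\G_{i+1}(y)\cap\G_{i+1}(z)|=\frac{p^1_{i,i+1}}{b_1}\cdot
\begin{cases} b_1-[i]\,\nu(x,y,z)&\text{if }y\sim z,\\ [i]\,\kappa+b_i-a&\text{if }y\not\sim z,\end{cases}
\]
where $\kappa=|\G(x)\cap\G(y)\cap\G(z)|$.
\end{lemma}

The third is the balanced set condition \cite{balanced}. For $d(x,w)=h\geq1$, all $i,j$ and every vertex $v$, it reads
\begin{equation}\label{bal}
\sum_{z\in\G_i(x)\cap\G_j(w)}\!\!b^{-d(z,v)}-\sum_{z\in\G_j(x)\cap\G_i(w)}\!\!b^{-d(z,v)}
=p^h_{ij}\,\frac{b^{-i}-b^{-j}}{1-b^{-h}}\left(b^{-d(x,v)}-b^{-d(w,v)}\right).
\end{equation}

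\begin{lemma}\label{ident}
\begin{enumerate}
\item If $d(x,w)=2$ and $w'\in\G(w)\cap\G_2(x)$, then
\[|B(x,w)\setminus B(x,w')|=b\,|\G(w')\cap B(w,x)|.\]
\item If $d(x,w)=h\geq3$ and $y\in C(x,w)$, then $b^{h-2}|\G(y)\cap C(x,w)|\leq c_h-c_{h-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f=|B(x,w)\setminus B(x,w')|$ and $g=|\G(w')\cap B(w,x)|$. With $(i,j)=(1,3)$ and $v=w'$, Equation~\eqref{bal} becomes
\[
b_2b^{-3}+f(b^{-2}-b^{-3})-b_2b^{-2}-g(b^{-1}-b^{-2})=b_2(b^{-3}-b^{-2}).
\]
Hence $f=bg$.

(2) Let $g=|\G(y)\cap C(x,w)|$. Of the vertices of $C(w,x)$, exactly $c_{h-1}$ are at distance $h-2$ from $y$. Say $f$ are at distance $h-1$; the others are at distance $h$. Take $(i,j)=(1,h-1)$ and $v=y$ in \eqref{bal}, and multiply by $b^h/(b-1)$. This gives
\[
b^{h-2}g-f-(b+1)(c_{h-1}-b^{h-2})+c_h[h-2]=c_h\,b^2[h-2]^2/[h].
\]
We have $c_{h-1}-b^{h-2}=c_h[h-2]/[h]$ and $[h]=b^2[h-2]+b+1$. So $b^{h-2}g=f\leq c_h-c_{h-1}$.
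\end{proof}

\subsection{Geometric distance-regular graphs}

A clique of a distance-regular graph with smallest eigenvalue $\theta$ has at most $1-k/\theta$ vertices. If it has that many, it is a \emph{Delsarte clique}, and its characteristic vector is orthogonal to the $\theta$-eigenspace \cite[Proposition 4.4.6]{bcn}. The graph is \emph{geometric} if its edges are partitioned by a family of Delsarte cliques, which are then called \emph{lines}.

Suppose that $\G$ is geometric. Lines have $\beta+1$ vertices, and each vertex is on $r$ lines. For $d(x,w)=j$, let $\cL(x,w)$ be the set of lines through $x$ that meet $C(x,w)$. In particular $\cL(x,x)=\emptyset$.

\begin{lemma}[{\cite[Lemmas 3 and 11]{LK24}, \cite[Lemma 4.2]{KB}}]\label{phi}
Let $\G$ be geometric. Then $\alpha$ is an integer and $0\leq\alpha\leq b$. If $d(x,w)=j$, then $|\cL(x,w)|=[j]$. A line is at distance at most $D-1$ from any vertex $w$, and if the distance is $j$, then exactly $\phi_j=1+\alpha[j]$ of its vertices are at distance $j$ from $w$.
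\end{lemma}

\begin{theorem}[{\cite[Proposition 12]{LK24}, \cite[Theorem 6]{LK26}}]\label{known}
Let $\G$ be geometric. If $\alpha=0$ and $\beta>1$, then $\G$ is a dual polar graph. If $\alpha=b$, then $\G$ is a Grassmann graph.
\end{theorem}

\section{Lines and assemblies}\label{sec:local}

Throughout Sections~\ref{sec:local}--\ref{sec:bil}, the graph $\G$ is geometric and has classical parameters with
\[
D\geq3,\qquad 1\leq\alpha<b,\qquad s:=\beta/\alpha\geq r .
\]

\begin{lemma}\label{grid}
The number $s$ is an integer, and each $\Delta_x$ is the $\alpha$-clique extension of the $r\times s$ grid. Its $r$ rows are the lines through $x$, with $x$ removed.
\end{lemma}

\begin{proof}
The lines through $x$ split $\G(x)$ into $r$ rows of size $\beta$. Each vertex has $\alpha$ neighbours in every row but its own. Delete the edges inside the rows, and let $H$ be the resulting $X$-regular graph.

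On vectors that are constant on rows, $H$ has the eigenvalues $X$ and $-\alpha$. On vectors that sum to zero on each row, $H$ acts as $M_x$. By Lemma~\ref{gap}, every positive eigenvalue of $H$ is therefore at least $X$, and so equals $X$. Thus each component of $H$ has just one positive eigenvalue, and is complete multipartite by Smith's theorem \cite[Section 3.5]{bcn}.

Two vertices in the same part have the same neighbours in $H$, so they lie in the same row. Hence the parts of a component are its intersections with the rows, and each has size $\alpha$. The components are the columns of the grid.
\end{proof}

A column of $\Delta_x$ together with $x$ is called an \emph{assembly}. The maximal cliques through $x$ are the $r$ lines and the $s$ assemblies, so being an assembly does not depend on $x$. Lines have $\alpha s+1$ vertices and assemblies have $\alpha r+1$. Every edge lies in one line and one assembly. A line and an assembly that meet share $\alpha+1$ vertices. Let $\cA(x,w)$ be the set of assemblies through $x$ that meet $C(x,w)$.

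\begin{lemma}\label{rect}
Let $d(x,w)=j\geq1$. Then $|\cA(x,w)|=[j]$, and $B(x,w)$ consists of the neighbours of $x$ that lie on no member of $\cL(x,w)\cup\cA(x,w)$. An assembly at distance $i\leq D-1$ from $w$ has exactly $\phi_i$ vertices at distance $i$ from $w$.
\end{lemma}

\begin{proof}
We prove the first two statements by induction on $j$. They are clear for $j=1$. Assume them for $j$, where $j\leq D-1$. Let $\mathfrak a$ be an assembly at distance $j$ from $w$, and take $y\in\mathfrak a\cap\G_j(w)$. Then $\mathfrak a\notin\cA(y,w)$. So the other vertices of $\mathfrak a\cap\G_j(w)$ are the $\alpha[j]$ vertices of $\mathfrak a\setminus\{y\}$ on lines of $\cL(y,w)$. This proves the last statement for $i=j$.

Now let $d(x,w)=j+1$. Then $|\cA(x,w)|=c_{j+1}/\phi_j=[j+1]$. The set $B(x,w)$ misses every member of $\cL(x,w)\cup\cA(x,w)$. Exactly $\alpha(r-[j+1])(s-[j+1])=b_{j+1}$ neighbours of $x$ lie on none of these cliques, so they form $B(x,w)$.
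\end{proof}

The \emph{dual} of a statement is obtained by interchanging lines with assemblies and $r$ with $s$.

\section{The ELS property}\label{sec:els}

The next result is the key step. Its first assertion is the ELS property of \cite{LK24}.

\begin{proposition}\label{els}
Let $w,w'\in\G_2(x)$. If $w'$ is on a line of $\cL(w,x)$, then $\cL(x,w')=\cL(x,w)$. If $w'$ is in an assembly of $\cA(w,x)$, then $\cA(x,w')=\cA(x,w)$.
\end{proposition}

\begin{proof}
Fix $x$ and $w$, and put $r'=r-b-1$ and $s'=s-b-1$. Then $0<r'\leq s'$ and $b_2=\alpha r's'$. Let $w'$ range over $\G(w)\cap\G_2(x)$, and define
\[
\rho(w')=|\cL(x,w)\setminus\cL(x,w')|,\quad \sigma(w')=|\cA(x,w)\setminus\cA(x,w')|,\quad \gamma(w')=|\G(w')\cap B(w,x)|.
\]
By Lemmas~\ref{ident}(1) and~\ref{rect},
\begin{equation}\label{point}
\alpha(\rho s'+\sigma r'-\rho\sigma)=b\gamma .
\end{equation}
By Lemma~\ref{rect} applied at $w$, each $w'$ has one of three types.
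\begin{itemize}
\item Type 0: $w'$ lies on a member of $\cL(w,x)$ and on a member of $\cA(w,x)$. Then $\gamma=0$.
\item Type 1: $w'$ lies on a member of $\cL(w,x)$ only. There are $\alpha(b+1)s'$ such vertices, and $\gamma=\alpha r'$.
\item Type 2: $w'$ lies on a member of $\cA(w,x)$ only. There are $\alpha(b+1)r'$ such vertices, and $\gamma=\alpha s'$.
\end{itemize}
Hence $\sum\gamma=2\alpha^2(b+1)r's'$.

Next we compute $\sum\rho$. Fix $\ell\in\cL(x,w)$, and count the pairs $(v,z)\in\G(w)\times\ell$ with $d(v,z)=3$. There are $\alpha(s-1)$ vertices $z\in\ell\cap\G_2(w)$, and each is in $b_2$ pairs. A vertex $v$ occurs only if $d(v,\ell)=2$, and then it is in $\alpha s+1-\phi_2=\alpha s'$ pairs. So $w$ has $\alpha(s-1)r'$ neighbours at distance $2$ from $\ell$. Of these, $b_2$ lie in $\G_3(x)$. The remaining $\alpha br'$ are precisely the vertices $w'$ with $\ell\notin\cL(x,w')$. The dual count is valid by Lemma~\ref{rect}. Therefore
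\begin{equation}\label{sums}
\sum\rho=\alpha b(b+1)r',\qquad \sum\sigma=\alpha b(b+1)s'.
\end{equation}
Summing \eqref{point} over $w'$ now gives $\sum\rho\sigma=0$. Thus $\rho\sigma=0$ for every $w'$.

Let $w'$ be of type 2. The assembly containing $w$ and $w'$ contains $\alpha+1$ neighbours of $x$, and these lie in distinct assemblies through $x$. So $\sigma\leq b-\alpha<b$. If $\rho=0$, then \eqref{point} gives $\sigma r'=bs'\geq br'$, which is impossible. Hence $\sigma=0$ and $\rho=b$.

The vertices of type 2 thus account for the whole of the first sum in \eqref{sums}. So $\rho=0$ for types 0 and 1. Finally, for type 0, Equation~\eqref{point} gives $\sigma=0$.
\end{proof}

Call the sets $\cL(x,w)$ with $w\in\G_2(x)$ the \emph{blocks} at $x$. They have size $b+1$. Two non-adjacent vertices of $\Delta_x$ have $2\alpha$ common neighbours in $\Delta_x$, and $c_2>2\alpha+1$. So they have a common neighbour in $\G_2(x)$. This shows:
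\begin{quote}
$(\dagger)$\quad Given two lines and two assemblies through $x$, there is $w\in\G_2(x)$ such that all four belong to $\cL(x,w)\cup\cA(x,w)$.
\end{quote}

\begin{lemma}\label{blocks}
\begin{enumerate}
\item Two distinct lines through $x$ lie in exactly one block at $x$.
\item Let $\ell$ be a line. For $x\in\ell$ and $w$ at distance $1$ from $\ell$, let $R_x(w)$ be the block at $x$ that contains $\ell$ and $\cL(x,w)$. Then the partition of these vertices $w$ by the value of $R_x(w)$ is the same for all $x\in\ell$.
\end{enumerate}
The dual statements also hold.
\end{lemma}

\begin{proof}
Fix distinct $x,y\in\ell$. Let $R$ be a block at $x$ containing $\ell$, and let $W=\{w\in\G_2(x):\cL(x,w)=R\}$. Say that a line $m\neq\ell$ through $y$ \emph{belongs to} $R$ if it meets $W$. By Proposition~\ref{els} we then have $m\cap\G_2(x)\subseteq W$. So each of these $r-1$ lines belongs to exactly one block.

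The set $W$ contains a vertex not adjacent to $y$. Indeed, take $w_0\in W$ and a line of $\cL(w_0,x)$ not through $y$. It has $\alpha(s-1)>\alpha+1$ vertices in $W$, and $y$ has at most $\alpha+1$ neighbours on it.

Let $w\in W\setminus\G(y)$. By Proposition~\ref{els} with base vertex $w$, we have $\cL(w,y)=\cL(w,x)$. Let $m\in\cL(y,w)\setminus\{\ell\}$. Both $w$ and $x$ have $\alpha+1$ neighbours on $m$, and $y$ is adjacent to $x$ but not to $w$. So some $v\in m$ is adjacent to $w$ but not to $x$. The line $wv$ is in $\cL(w,y)=\cL(w,x)$, so $v\in W$. Hence $m$ belongs to $R$.

Thus at least $b$ lines belong to $R$, and $\ell$ is in at most $(r-1)/b$ blocks at $x$. By $(\dagger)$ these blocks cover all $r$ lines through $x$. This proves (1), and shows that exactly $b$ lines belong to $R$. Together with $\ell$ they form a block $R^y$ at $y$, namely $\cL(y,w)$.

The map $R\mapsto R^y$ is injective. So for (2) it suffices to show that $R_x(w)=R$ implies $R_y(w)=R^y$. For $w\in W\setminus\G(y)$ we have just seen this. For $w\in W\cap\G(y)$ it holds because the line $yw$ belongs to $R$.

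It remains to consider $w\neq x$ on a line $m\in R\setminus\{\ell\}$. Suppose first that $w\not\sim y$. Let $m'\in R^y\setminus\{\ell\}$ and $v\in m'\cap W$. Then $m\in\cL(x,v)$ and $m'\in\cL(v,x)$. Either $w\sim v$, or $\cL(v,w)=\cL(v,x)$ by Proposition~\ref{els}. In both cases $w$ has a neighbour on $m'$. Hence $\cL(y,w)=R^y$. If instead $w\sim y$, choose $w'\in m$ not adjacent to $y$. Then the line $yw$ is in $\cL(y,w')=R^y$.

We used only self-dual facts, so the duals hold too.
\end{proof}

The classes of the partition in Lemma~\ref{blocks}(2) are called the \emph{sheets} on $\ell$. For each $x\in\ell$, they correspond bijectively to the blocks at $x$ that contain $\ell$.

\section{Flats and the parameter $\alpha$}\label{sec:flats}

Let $\cP_x$ be the linear space whose points are the lines through $x$ and whose lines are the blocks at $x$.

\begin{lemma}\label{proj}
\begin{enumerate}
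\item Each set $\cL(y,w)$ is a subspace of $\cP_y$.
\item Each $\cP_y$ is a projective space of order $b$ and rank $D$. Every plane of $\cP_y$ has the form $\cL(y,w)$ with $w\in\G_3(y)$.
\item Let $\ell$ be a line and $w\notin\ell$. The set of sheets on $\ell$ whose blocks at $x$ lie in $\langle\ell,\cL(x,w)\rangle$ is the same for all $x\in\ell$.
\item We have $s=[e]$ for an integer $e\geq D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $j=d(y,w)$, the case $j\leq1$ being trivial. Let $\ell\in\cL(y,w)$ and $x\in\ell\cap\G_{j-1}(w)$. Each $m\in\cL(x,w)$ has a vertex $v\in\G_{j-2}(w)$. Then $d(y,v)=2$, and the block $\cL(y,v)$ is contained in $\cL(y,w)$. It has the same sheet as the block $\langle\ell,m\rangle$ at $x$.

By induction $\cL(x,w)$ is a subspace, and it does not contain $\ell$. So its $[j-1]$ members give distinct sheets. The corresponding blocks at $y$ cover $1+b[j-1]=[j]$ lines. Hence
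\begin{equation}\label{union}
\cL(y,w)\text{ is the union of the blocks at $y$ with the sheets of }\langle\ell,m\rangle,\ m\in\cL(x,w).
\end{equation}
As $\ell$ was arbitrary in $\cL(y,w)$, this set is a subspace.

(2) Let $\ell,\ell_1,\ell_2$ be lines through $y$ that are not in one block. Take $x\in\ell\setminus\{y\}$, and lines $m_1,m_2$ through $x$ such that $\langle\ell,m_i\rangle$ and $\langle\ell,\ell_i\rangle$ have the same sheet. Then $\ell\notin\langle m_1,m_2\rangle$. Since $s>b+1$, some dual block at $x$ avoids the assembly containing $x$ and $y$. By $(\dagger)$ there is $w\in\G_2(x)$ for which $\cA(x,w)$ is this dual block and $\cL(x,w)=\langle m_1,m_2\rangle$.

Lemma~\ref{rect} gives $d(y,w)=3$. By \eqref{union}, the subspace $\cL(y,w)$ contains $\ell$, $\ell_1$ and $\ell_2$. It has $b^2+b+1$ points, so it is a projective plane. Thus $\cP_y$ satisfies the Veblen--Young axiom. Its rank is $D$ because it has $[D]$ points.

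(3) The line $\ell$ has vertices at both distances $d(w,\ell)$ and $d(w,\ell)+1$ from $w$, since $\phi_{D-1}<\beta+1$. By \eqref{union}, any vertex of the first kind and any vertex of the second kind give the same set of sheets.

(4) The proofs of (1) and (2) dualize. So the $s\geq r$ assemblies through a vertex are the points of a projective space of order $b$.
\end{proof}

For a subspace $\cU$ of $\cP_x$ of rank $i$, we call
\[
F(x,\cU)=\{w:\cL(x,w)\subseteq\cU\}
\]
a \emph{flat of rank $i$}. Clearly $F(x,\cU)\cap F(x,\cU')=F(x,\cU\cap\cU')$. The flats of rank $1$ are the lines.

\begin{proposition}\label{flats}
Let $F$ be a flat of rank $i$. For every $y\in F$ there is a subspace $\cU_y$ of $\cP_y$ of rank $i$ with $F=F(y,\cU_y)$. Consequently $F$ is geodetically closed and contains every line that it meets twice. If $\alpha=b-1$, then $|F|=(\beta+1)^i$.
\end{proposition}

\begin{proof}
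Let $F=F(x,\cU)$, and suppose first that $y$ is on a line $\ell\in\cU$. The sheets on $\ell$ match the blocks through $\ell$ in $\cP_x$ with those in $\cP_y$. By Lemma~\ref{proj}(2) and (3), this matching takes planes through $\ell$ to planes through $\ell$. So it takes $\cU$ to a subspace $\cU_y$ of the same rank. For $w\notin\ell$, Lemma~\ref{proj}(3) shows that $\langle\ell,\cL(x,w)\rangle\subseteq\cU$ if and only if $\langle\ell,\cL(y,w)\rangle\subseteq\cU_y$. Hence $F=F(y,\cU_y)$.

If $v$ is on a geodesic from $x$ to $w$, then $\cL(x,v)\subseteq\cL(x,w)$. So geodesics from $x$ to vertices of $F$ stay in $F$. Following such a geodesic, we get the first statement for all $y\in F$, and with it the second.

It follows that $F$ is distance-regular, with the same numbers $c_j$ as $\G$ and with $([i]-[j])(\beta-\alpha[j])$ in place of $b_j$. For $\alpha=b-1$, the $b$-binomial theorem gives
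\[
|F|=\sum_{j=0}^i{i\brack j}_b\prod_{h=0}^{j-1}(\beta+1-b^h)=(\beta+1)^i.\qedhere
\]
\end{proof}

\begin{proposition}\label{alpha}
We have $\alpha=b-1$.
\end{proposition}

\begin{proof}
Put $\phi=\alpha+1$, $\delta=b-\phi\geq0$ and $u=\phi_2=\phi+\alpha b$. Take a flat $F$ of rank $3$ and an assembly $\mathfrak a$ that meets it, and let $\Pi=F\cap\mathfrak a$. Then $|\Pi|=1+\alpha[3]$. The non-empty intersections of $\mathfrak a$ with the lines in $F$ will be called \emph{segments}. Those with the flats of rank $2$ in $F$ will be called \emph{planes}.

Segments have $\phi$ vertices and planes have $u$ vertices. The segments and planes through a vertex of $\Pi$ form a projective plane of order $b$. In particular, two distinct planes are disjoint or meet in a segment.

\claim{1} We have $\phi\mid b$ and $u\mid\delta(\delta+1)$.

\pclaim{1} Take a plane $\pi$ and $y\in\Pi\setminus\pi$. Since $\alpha<b$, we have $u<[3]$, so some segment through $y$ misses $\pi$. The planes containing this segment partition the rest of $\Pi$. They therefore cut $\pi$ into segments. So $\phi\mid u$, which gives $\phi\mid b$.

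The number of planes is $|\Pi|[3]/u$. Modulo $u$ we have $\alpha[3]\equiv\alpha-b=-(\delta+1)$, and so $|\Pi|\equiv-\delta$. Hence $u\mid\delta(\delta+1)$.

\claim{2} We have $\phi^4\mid\delta$.

\pclaim{2} Write $u_j=1+\alpha[j]=\phi+\alpha b[j-1]$. Substituting $\beta=\alpha[e]$ in \eqref{mult} gives $m_1=k\,u_{D+e-2}/(u_{D-1}u_{e-1})$, and hence
\[
m_1-k=\frac{\alpha^2[D][e][D-1][e-1]\,\delta}{u_{D-1}u_{e-1}}.
\]
This is an integer. As $\phi\mid b$, every factor of the numerator other than $\delta$ is coprime to $\phi$, while $\phi\mid u_j$ for $j\geq1$. So $\phi^2\mid\delta$, that is, $b/\phi\equiv1\pmod\phi$. For $j\geq2$ we now have
\[
u_j/\phi=1+\alpha(b/\phi)[j-1]\equiv1+\alpha\equiv0\pmod\phi .
\]
Since $e\geq D\geq3$, the denominator is divisible by $\phi^4$, and the claim follows.

\medskip
Write $\delta=\phi^4h$. Then $u=\phi^2+\alpha\delta=\phi^2(1+\alpha\phi^2h)$. The number $1+\alpha\phi^2h$ is coprime to $\delta$ if $h>0$, so by Claim 1 it divides $\phi^4h+1$. It then also divides
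\[
\phi^2(1+\alpha\phi^2h)-\alpha(\phi^4h+1)=\phi^2-\alpha .
\]
As $0<\phi^2-\alpha<\phi^2$, this is impossible for $h>0$. Hence $\delta=0$.
\end{proof}

\section{Bilinear forms graphs}\label{sec:bil}

Put $q=b=\alpha+1$ and $\omega=\beta+1$. We first introduce a parallelism, and then coordinates.

\begin{lemma}\label{parallel}
The spaces $\cP_x$ can be identified with a single projective space $\cP$ so that, for each subspace $\cU$ of $\cP$, the flats $F(x,\cU)$ partition the vertex set.
\end{lemma}

\begin{proof}
Let $F'\subset F$ be flats of ranks $i-1$ and $i$. Suppose that $z\in F\setminus F'$ has a neighbour $x\in F'$. Since $F'$ is geodetically closed, the other neighbours of $z$ in $F'$ are adjacent to $x$. There are $\alpha$ of them on each line of $F'$ through $x$. So $z$ has $1+\alpha[i-1]=q^{i-1}$ neighbours in $F'$.

Each vertex of $F'$ has $q^{i-1}\beta$ neighbours in $F\setminus F'$, and $|F\setminus F'|=\beta|F'|$. So every $z\in F\setminus F'$ has a neighbour in $F'$. Hence exactly $[i-1]$ of the $[i]$ lines of $F$ through $z$ miss $F'$.

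Call a flat of rank $D-1$ a \emph{hyperflat}. Let $\mathfrak h$ be a hyperflat and $z\notin\mathfrak h$. Let $H$ be the set of the $[D-1]$ lines through $z$ that miss $\mathfrak h$. If a flat of rank $i$ through $z$ meets $\mathfrak h$, it does so in a flat of rank $i-1$, and then exactly $[i-1]$ of its lines through $z$ are in $H$. Taking $i=2$, we see that $H$ is a subspace, hence a hyperplane, of $\cP_z$. Taking $i=D-1$, we see that $F(z,H)$ misses $\mathfrak h$. No other hyperflat through $z$ can miss $\mathfrak h$. So being equal or disjoint is an equivalence relation on hyperflats, and each \emph{parallel class} partitions the vertex set.

Define the \emph{direction} of a line to be the set of the $[D-1]$ parallel classes that have a member containing it. Distinct lines through a vertex have distinct directions. Let $x\in\ell$ and $z\in\G(x)\setminus\ell$. Let $F$ be the flat of rank $2$ containing $\ell$ and $z$, and let $\ell'$ be the line of $F$ through $z$ that misses $\ell$. A hyperflat $\mathfrak h\supseteq\ell$ either contains $F$ or meets $F$ in $\ell$. In the second case $\ell'$ misses $\mathfrak h$, and so lies in a hyperflat parallel to $\mathfrak h$. Hence $\ell$ and $\ell'$ have the same direction.

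By connectedness, the same directions occur at every vertex. We identify lines with the same direction. Each hyperplane of $\cP_x$ consists of the lines whose direction contains a given parallel class, so the identification preserves hyperplanes. Finally, $F(x,\cU)$ is the intersection of the hyperflats $F(x,H)$ with $H\supseteq\cU$.
\end{proof}

Write $x\equiv_\cU y$ if $y\in F(x,\cU)$. This is an equivalence relation whose classes have size $\omega^{\operatorname{rank}\cU}$, and $\equiv_{\cU\cap\cU'}$ is the intersection of $\equiv_\cU$ and $\equiv_{\cU'}$. We write $\cU+\cU'$ for the span. Counting classes gives
\begin{equation}\label{perm}
x\equiv_{\cU+\cU'}y\quad\Longrightarrow\quad x\equiv_\cU z\equiv_{\cU'}y\ \text{ for some }z .
\end{equation}

\begin{proposition}\label{bil}
The graph $\G$ is a bilinear forms graph.
\end{proposition}

\begin{proof}
For a point $P$ of $\cP$, let $T_P$ be the group of permutations of the vertices that preserve every relation $\equiv_\cU$ and fix each class of $\equiv_P$ setwise.

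\claim{1} The group $T_P$ is transitive on each class of $\equiv_P$.

\pclaim{1} Fix $x\equiv_Px'$. Let $H,H'$ be distinct hyperplanes not containing $P$. Given $y$, use \eqref{perm} to choose $z$, $z'$ and $y'$ in turn with
\[
y\equiv_Hz\equiv_{H'}x,\qquad z\equiv_Pz'\equiv_{H'}x',\qquad y\equiv_Py'\equiv_Hz'.
\]
The vertex $z$ is unique up to $\equiv_{H\cap H'}$. So is $z'$, because $(P+(H\cap H'))\cap H'=H\cap H'$. Hence $t_{H,H'}(y)=y'$ is well defined. The map $t_{H,H'}$ preserves $\equiv_H$ and sends $x$ to $x'$. Its inverse is obtained by interchanging $x$ and $x'$.

Let $H''$ be a third hyperplane not containing $P$, with $H\cap H'\not\subseteq H''$. We may choose $z\equiv_{H'\cap H''}x$ and $z'\equiv_{H'\cap H''}x'$, which shows that $t_{H,H'}=t_{H,H''}$. In computing $t_{H,H''}$ we may choose $z\equiv_{H\cap H'}y$ and $y'\equiv_{H\cap H'}z'$, which shows that $t_{H,H''}=t_{H',H''}$.

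The hyperplanes not containing $P$ are the points of an affine space of dimension $D-1\geq2$, and our condition says that $H,H',H''$ are not collinear in it. So the two rules connect all ordered pairs, and all the maps $t_{H,H'}$ are equal. This map preserves $\equiv_H$ for every $H$ not containing $P$, and trivially for every $H$ containing $P$. It therefore lies in $T_P$.

\claim{2} The groups $T_P$ generate an abelian group that is regular on the vertices.

\pclaim{2} For $P\neq Q$, a commutator of elements of $T_P$ and $T_Q$ fixes all classes of $\equiv_P$ and of $\equiv_Q$. So it is trivial. Let $P,Q,R$ be distinct collinear points, let $t\in T_P$, and let $x$ be a vertex. By \eqref{perm} and Claim 1, we have $t(x)=t't''(x)$ for some $t'\in T_Q$ and $t''\in T_R$. The points $S$ off the line $Q+R$ span $\cP$. So the groups $T_S$ generate a transitive group, which commutes with $t$, $t'$ and $t''$. Hence $t=t't''$. Thus $T_P\subseteq T_QT_R$, and $T_P$ is abelian. A transitive abelian group is regular.

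\medskip
Identify the vertex set with this group, written additively. The classes of $\equiv_\cU$ are the cosets of $T_\cU=\sum_{P\in\cU}T_P$. So the subgroups $T_\cU$ are closed under sums and intersections, and those of order $\omega$ are the $T_P$.

Choose a basis $P_1,\ldots,P_D$ of $\cP$. For a point $P\neq P_1,P_j$ of $P_1+P_j$, the group $T_P$ is the graph of an isomorphism $T_{P_1}\to T_{P_j}$. We may therefore write $T_{P_j}=\{ve_j:v\in W\}$ for a single abelian group $W$, in such a way that $\{ve_1-ve_j: v\in W\}$ is some $T_P$ for each $j>1$.

For $i\neq j$, let $K_{ij}$ be the set of endomorphisms $\lambda$ of $W$ such that
\[
T_{ij}(\lambda)=\{ve_i-\lambda(v)e_j:v\in W\}
\]
is some $T_P$. It consists of $0$ and $q-1$ automorphisms. For distinct $i,j,h$ we have
\[
(T_{ij}(\lambda)+T_{jh}(\mu))\cap(T_{P_i}+T_{P_h})=T_{ih}(\mu\lambda),
\]
so $K_{jh}K_{ij}\subseteq K_{ih}$. Since $1\in K_{1j}\cap K_{j1}$, all the $K_{ij}$ contain $1$. They are therefore equal to one set $K$, which is closed under multiplication.

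For $\lambda,\mu\in K$, the intersection of $T_{12}(\lambda)+T_{P_3}$ and $T_{13}(\mu)+T_{P_2}$ is $\{ve_1-\lambda(v)e_2-\mu(v)e_3:v\in W\}$. Adding $T_{32}(1)$ and intersecting with $T_{P_1}+T_{P_2}$ gives $T_{12}(\lambda+\mu)$. So $K$ is closed under addition. By Wedderburn's theorem, $K$ is a field of order $q$.

Each $T_P$ has the form $\{\sum_j\lambda_j(v)e_j:v\in W\}$ with $\lambda_i=1$ for some $i$. Adding the $T_{P_h}$ with $h\neq i,j$ and intersecting with $T_{P_i}+T_{P_j}$ shows that $\lambda_j\in K$. There are $[D]$ subgroups of this form and $[D]$ points $P$, so all of them occur. Thus the vertex set is $K^D\otimes_KW$, and two vertices are adjacent exactly when their difference has rank one.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:p1}

By Lemma~\ref{phi}, $\alpha$ is an integer with $0\leq\alpha\leq b$. If $\alpha=0$ and $\beta=1$, then all $a_j$ vanish and $\G$ is bipartite. The other graphs with $\alpha=0$, and those with $\alpha=b$, are given by Theorem~\ref{known}. If $1\leq\alpha<b$, then $\alpha=b-1$ by Proposition~\ref{alpha}, and $\G$ is a bilinear forms graph by Proposition~\ref{bil}. \qed

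\section{Proof of Theorem~\ref{grass}}\label{sec:p2}

We begin with a criterion that holds for all distance-regular graphs.

\begin{proposition}\label{rank}
Let $\mathcal C$ be a family of cliques that partitions the edges of a distance-regular graph. If $\sum_{\ell\in\mathcal C,\,x\in\ell}1/|\ell|<1/2$ for every vertex $x$, then all members of $\mathcal C$ are Delsarte cliques.
\end{proposition}

\begin{proof}
Let $V$ be the vertex set, $A$ the adjacency matrix, $-r$ its smallest eigenvalue, and $E$ the orthogonal projection onto the corresponding eigenspace. Let $N$ be the incidence matrix of $V$ and $\mathcal C$. Then $NN^T=A+Q$ with $Q$ diagonal. By the Delsarte bound $Q_{xx}\geq r$, with equality exactly when all members of $\mathcal C$ through $x$ are Delsarte cliques. Let $U=\{x:Q_{xx}>r\}$, and suppose that $U\neq\emptyset$.

The hypothesis gives $|\mathcal C|<|V|/2$. Both $A+rI$ and $Q-rI$ are positive semidefinite, so the kernel of $NN^T$ lies in the image of $E$. Hence $E$ has rank greater than $|V|/2$, and its constant diagonal entry exceeds $1/2$.

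Now $ENN^TE=E(Q-rI)E$ has the same rank as the principal submatrix of $E$ on $U$. That submatrix has eigenvalues in $[0,1]$, so its rank is at least its trace, which exceeds $|U|/2$. On the other hand, the columns of $EN$ that belong to Delsarte cliques vanish. The other cliques lie inside $U$, so there are fewer than $|U|/2$ of them. This is a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{grass}.}
By \cite{metsch95,KLG} we may assume that $n=2D+2$. Let $\G$ have the array of $J_q(2D+2,D)$. Then $\alpha=b=q$ and $\beta=q[D+2]$, so
\[
X=q^2[D-1]\geq q^3+q^2,\qquad Y=q^2X+q^3+q^2,\qquad a=X+Y+q,\qquad b_1=XY/q .
\]
Two non-adjacent vertices of a local graph have $\kappa\leq c_2-1=q^2+2q$ common neighbours in it. If $(q,D)=(2,3)$, then Lemma~\ref{triple} with $i=2$ shows that $224(\kappa+50)/3$ is an integer, so $\kappa\leq7$. Put $c=7$ in this case and $c=q^2+2q$ otherwise. Thus $\kappa\leq c$ always.

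Fix an edge $xy$. Let $G$ be the graph induced on the $a-1$ common neighbours of $x$ and $y$. For $z\in G$, the number $\nu(z)=\nu(x,y,z)$ is the valency of $z$ in the complement of $G$. Two non-adjacent vertices of $G$ have at most $c-1$ common neighbours in $G$.

\claim{1} (i) If $z,z'\in G$ are non-adjacent, then $\nu(z)+\nu(z')\geq a-c$. (ii) If $\nu(z)>0$, then $\nu(z)\geq X-q$. (iii) We have $\sum_z\nu(z)\leq(q+1)XY+q^2Y$.

\pclaim{1} For (i), count the union of the closed neighbourhoods of $z$ and $z'$ in $G$.

For (ii), let $M=M_x$, and let $v$ be the difference of the characteristic vectors of $y$ and $z$. Then $Mv$ has $\nu(z)$ entries $1$ and $\nu(z)$ entries $-1$, and is zero elsewhere. So $v^TMv=0$, $v^TM^2v=2\nu(z)$ and $v^TM^3v\leq2\nu(z)^2$. Lemma~\ref{gap} gives $v^TM(M+qI)(M-XI)v\geq0$. Hence $\nu(z)^2\geq(X-q)\nu(z)$.

For (iii), let $w$ range over the $p^1_{D-1,D}$ vertices of $\G_D(x)\cap\G_{D-1}(y)$. By Lemma~\ref{triple} with base vertex $y$, a given $z\in G$ lies in $C(x,w)$ for a fraction $[D-1]\nu(z)/b_1$ of them. By Lemma~\ref{ident}(2), each $C(x,w)$ contains at most
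\[
(c_D-c_{D-1})/q^{D-2}=q(q+1)[D-1]+q
\]
vertices of $G$. Averaging over $w$ gives (iii).

\medskip
Let $S=\{z\in G:\nu(z)>0\}$ and $m=a-|S|\geq1$. By the Delsarte bound $G$ is not complete. The vertex $y$ and the $m-1$ vertices of $G\setminus S$ are adjacent to all other vertices of $G$, so $m\leq c$. For $I\subseteq S$, let $N(I)$ be the neighbourhood of $I$ in the complement of $G$. Put $\delta=\max_I(|I|-|N(I)|)\geq0$.

When $q=2$ we shall use that $M_x+2I$ is positive semidefinite. Suppose that a clique $T$ of size $t$ in $\Delta_x$ is completely joined to a set $Z\subseteq\G(x)\setminus T$, and that the graph induced on $Z$ has average valency at most $\lambda-1$. Then the $2\times2$ quotient matrix gives
\begin{equation}\label{psd}
(t+2)(\lambda+2)\geq t|Z|\qquad(q=2).
\end{equation}

\claim{2} If $q\geq3$, then $m+\delta>2c$. If $q=2$, then $m+\delta\geq3$. In both cases $\delta>0$.

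\pclaim{2} By the deficiency form of Hall's theorem, there are $|S|-\delta$ ordered pairs of non-adjacent vertices of $S$ in which no vertex occurs twice in the same position. So Claim 1(i) and (iii) give
\begin{equation}\label{hall}
(a-m-\delta)(a-c)\leq2\sum_z\nu(z)\leq2(q+1)XY+2q^2Y .
\end{equation}
Let $q\geq3$. Since $a-c>Y$, we get
\[
m+\delta>a-2(q+1)X-2q^2>(q^2-2q-1)X\geq2X>2c .
\]
As $m\leq c$, also $\delta>0$.

Let $q=2$. Then $Y=4X+12$ and $a=5X+14$. For $D\geq4$ we have $X\geq28$, and
\[
(a-2)(a-8)-(6XY+8Y)=X^2-14X-24>0 .
\]
For $D=3$ we have $(a-2)(a-7)=4824>4800=6XY+8Y$. So \eqref{hall} forces $m+\delta\geq3$.

Suppose that $\delta=0$. Then the average of $\nu$ on $S$ is at least $(a-c)/2$, by \eqref{hall}. Apply \eqref{psd} with $T=\{y\}\cup(G\setminus S)$ and $Z=S$. We obtain $(m+2)(a-c)\leq4(a+2)$. Since $a\geq74$ and $c\leq8$, this gives $m\leq2$, a contradiction.

\claim{3} The graph $G$ has exactly one maximal clique with at least $a/2$ vertices.

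\pclaim{3} Let $I_0$ attain $\delta$, and put $I=I_0\setminus N(I_0)$ and $J=N(I)$. Then $J\subseteq N(I_0)\setminus I_0$. So $I$ is a clique of $G$, and $|I|-|J|\geq\delta>0$. By Claim 1(ii), $|I|>|J|\geq X-q\geq c$.

The vertices of $G$ outside $I\cup J$ are adjacent to all of $I$, so they are mutually adjacent. Hence $L=G\setminus J$ is a maximal clique of $G$. It contains $I$ and $G\setminus S$, so $|L|-|J|\geq m+\delta-1$. As $|L|+|J|=a-1$, we get
\[
|L|\geq a/2,\qquad |J|\leq(a-m-\delta)/2 .
\]

Suppose that $L'$ is another maximal clique with $|L'|\geq a/2$. Then $|L\cap L'|\geq(m+\delta)/2$. On the other hand $|L\cap L'|\leq c-1$. For $q\geq3$ this contradicts Claim 2.

For $q=2$, let $T=\{y\}\cup(L\cap L')$ and $t=|T|$, so that $3\leq t\leq c$. Let $Z$ consist of $l=a/2+1-t$ vertices from each of $L\setminus L'$ and $L'\setminus L$. A vertex of $L\setminus L'$ has a non-neighbour in $L'$, and so has at most $c-t$ neighbours in $L'\setminus L$. The same holds with $L$ and $L'$ interchanged. So \eqref{psd} applies with $\lambda=l+c-t$, and gives
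\[
(t-2)\,l\leq(t+2)(c-t+2).
\]
For $t\geq4$, the left side is at least $60$ and the right side is at most $36$. For $t=3$, the inequality reads $a/2-2\leq5(c-1)$. This fails for $D=3$, where $(a,c)=(74,7)$, and for $D\geq4$, where $a\geq154$ and $c=8$.

\medskip
By Claim 3, the maximal cliques of $\G$ with at least $a/2+2$ vertices partition the edges. At each vertex, the sum in Proposition~\ref{rank} is less than $4k/a^2$. This is less than $1/2$, because $k=\beta r$ and $a>\beta>8r$. So $\G$ is geometric, and it is a Grassmann graph by Theorem~\ref{main}. Its intersection array shows that it is $J_q(2D+2,D)$. \qed

\begin{remark}
Theorem~\ref{main} and Proposition~\ref{rank} also recover the main theorem of \cite{LK24} for $b\geq2$, with a smaller constant. Suppose that $\beta\geq(8\alpha b+8b+5\alpha)r/3$, and put $t=\lfloor4r/3\rfloor$. By \cite[Theorem 20]{LK24}, the edges are partitioned into cliques with at least $2t+2$ vertices, at most $t$ of which pass through any vertex. So $\G$ is geometric. The bipartite and dual polar graphs have $\beta\leq b^2$, so $\G$ is a Grassmann graph or a bilinear forms graph.
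\end{remark}

\end{document}
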